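\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\underline{r}}

\begin{document}
\title[The loop class conjecture]{The loop class conjecture for the $L^q$-spectrum of measures of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hare, Hare and Shen conjectured that the $L^q$-spectrum of a self-similar measure of finite type is the minimum of the spectra of its maximal loop classes. We prove this whenever the support is an interval and show that it is false in general. We then account for the failure: once the loop classes record which neighbours survive, the formula holds for every measure of finite type and every real $q$. The limit defining the $L^q$-spectrum always exists. We also prove, with no irreducibility assumption, that the multifractal spectrum is the maximum of finitely many concave functions. If the support is an interval, the multifractal formalism holds at every slope of the $L^q$-spectrum on $q<0$, with at most one exception. For other supports it can fail on an interval of such slopes.
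\end{abstract}

\maketitle

\section{Introduction}

The $L^q$-spectrum of a compactly supported probability measure $\mu$ is the function
\[
\tau(q)=\tau(\mu,q)=\liminf_{r\to0}\frac{\log\Theta_\mu(r)}{\log r},
\qquad \Theta_\mu(r)=\sup\sum_i\mu(B(x_i,r))^q,
\]
where the supremum is over families of disjoint open balls centred in the support. Let $E_\alpha$ be the set of points at which the local dimension $\lim_{r\to0}\log\mu(B(x,r))/\log r$ equals $\alpha$, and put $f_\mu(\alpha)=\dim_HE_\alpha$, the empty set having dimension $-\infty$. The multifractal formalism predicts that $f_\mu(\alpha)$ equals $\tau^*(\alpha)=\inf_q(q\alpha-\tau(q))$.

For self-similar measures with exact overlaps, the difficulties are at negative $q$. When $q\ge0$ the limit defining $\tau$ is known to exist \cite{PS}, and under the weak separation condition Feng and Lau \cite{FL} proved the formalism in the corresponding range of $\alpha$. When $q<0$ the formalism already fails for the $3$-fold convolution of the Cantor measure \cite{HL,LW}, and Testud \cite{T} found measures whose local dimensions fill two disjoint intervals.

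These examples are of finite type, a notion due to Ngai and Wang \cite{NW}. Following Feng \cite{F03}, such a measure is described by products of non-negative matrices along the paths of a finite graph. Hare, Hare and Shen \cite{HHS} attached a spectrum $\tau_L$ to each maximal loop class $L$ of this graph and conjectured that
\begin{equation}\label{conj}
\tau(q)=\min_L\tau_L(q)\quad\text{for all real }q.
\end{equation}
Their main theorem \cite[Theorem 5.1]{HHS} gives this for $q\ge0$, and for $q<0$ provided that all the transition paths between maximal loop classes have positive matrices. Rutar \cite[Theorem B]{R} obtained the formula, and the existence of the limit, under a related hypothesis called decomposability. Assuming irreducibility of the loop classes, he also proved that $f_\mu=\max_L\tau_L^*$. (Both statements include a non-degeneracy assumption.) Under a similar irreducibility hypothesis, Hare and Rutar \cite{HR} showed that the set of local dimensions is a finite union of compact intervals.

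In this paper we settle the conjecture. It is true whenever the support of $\mu$ is an interval (Corollary \ref{C:conj}). It is false in general: there is an equicontractive system of nine maps for which \eqref{conj} fails at any prescribed $q<0$, for suitable probabilities (Theorem \ref{T:counter}). The reason is that the matrix norm only sees the heaviest of several overlapping pieces, while a light piece may have a part that the heavy ones do not cover. We therefore mark each vertex of the graph with the set of pieces that survive. Our main result, Theorem \ref{main}, is that \eqref{conj} holds for \emph{every} measure of finite type when the loop classes are taken in the marked graph. The limit defining $\tau$ also exists for all these measures (Proposition \ref{P:limit}).

We then turn to the level sets. For every measure of finite type, $E_\alpha$ has equal Hausdorff and packing dimensions, $f_\mu$ is the maximum of finitely many concave functions, and the set of local dimensions is a finite union of compact intervals (Theorem \ref{T:mf}). If the support is an interval, then on $q<0$ the function $\tau$ is the minimum of one straight line and the Legendre transform of $f_\mu$ (Theorem \ref{T:legendre}). This applies to all Bernoulli convolutions, uniform or biased, whose contraction factor is the inverse of a Pisot number in $(1,2)$. The assumption on the support is needed. In Example \ref{E:conv}, $\tau$ is analytic and strictly concave on $(-\infty,-1)$, yet none of its slopes there is a local dimension.

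We work throughout with finite type as defined in \cite{HHS}. The papers \cite{HR,R} also allow incommensurable contraction factors, which we do not consider.

Section \ref{S:basic} fixes notation and Section \ref{S:marked} introduces the marked graph. The main theorem and the counterexamples are in Section \ref{S:main}. The multifractal spectrum is studied in Section \ref{S:mf}.

\section{Definitions and terminology}\label{S:basic}

We recall the constructions of \cite{F03,HHS,HHSi}. The letters $c,C$ denote positive constants that may change from line to line. They may depend on $\mu$, $q$ and other fixed parameters, but not on a path or its length.

\subsection{Finite type and net intervals}

Let $S_j(x)=\rho_jx+d_j$, $0<|\rho_j|<1$, be a finite iterated function system (IFS) whose attractor $K$ has convex hull $[0,1]$. Let $\mu=\sum_jp_j\,\mu\circ S_j^{-1}$ be the self-similar measure given by probabilities $p_j>0$. It has support $K$ and no atoms. For a word $\omega$, we write $S_\omega$, $\rho_\omega$, $p_\omega$ for the corresponding composition and products. Put $\rho=\min_j|\rho_j|$, and let $\Lambda_n$ be the set of words $\omega$ for which $|\rho_\omega|\le\rho^n$ and no proper prefix has this property. Thus $\rho^{n+1}<|\rho_\omega|\le\rho^n$ for $\omega\in\Lambda_n$.

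The IFS and $\mu$ are of \textbf{finite type} if the configurations
\[
\bigl(S_\omega,\{S_\upsilon:\upsilon\in\Lambda_n,\ S_\upsilon(0,1)\cap S_\omega(0,1)\ne\emptyset\}\bigr),\qquad n\ge0,\ \omega\in\Lambda_n,
\]
are finite in number up to composition on the left with maps $x\mapsto\pm\rho^kx+t$, $k\in\mathbb Z$. We assume this from now on.

The sets $H_n=\{S_\omega(0),S_\omega(1):\omega\in\Lambda_n\}\subseteq K$ increase with $n$. A \textbf{net interval} of level $n$ is a closed interval between consecutive points of $H_n$ whose interior meets $K$. These intervals cover $K$ and have length at most $\rho^n$; we denote their collection by $\F_n$. The \textbf{neighbours} of $\Delta\in\F_n$ are the distinct maps $S_\omega$, $\omega\in\Lambda_n$, for which $S_\omega(K)$ meets the interior of $\Delta$. Its \textbf{children} are the members of $\F_{n+1}$ that it contains.

The \textbf{characteristic vector} of $\Delta$ records $\Delta$ and its neighbours after moving the left endpoint to $0$ and scaling by $\rho^{-n}$, together with an index that distinguishes $\Delta$ from its siblings. It determines the positions and the characteristic vectors of the children. The set $\Omega$ of characteristic vectors is finite \cite{HHSi}. Consequently there is $c_0>0$ such that, for each neighbour $\varphi$ of each $\Delta\in\F_n$,
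\begin{equation}\label{ball}
B(z,c_0\rho^n)\subseteq\Delta\quad\text{for some }z\in\varphi(K).
\end{equation}

Joining each characteristic vector to those of its children makes $\Omega$ a directed graph. The length $|\sigma|$ of a path is its number of edges. We write $\sigma\beta$ for a concatenation, $\sigma[t,t']$ for the part of $\sigma$ between times $t$ and $t'$, and $\sigma|t=\sigma[0,t]$. Paths of length $k$ from the characteristic vector of $\Delta\in\F_n$ correspond bijectively to the members of $\F_{n+k}$ inside $\Delta$. A path is \textbf{rooted} if it starts at the characteristic vector of $[0,1]$.

\subsection{Transition matrices}

Let $\sigma$ be the path from $\Delta\in\F_n$ to $\Delta'\in\F_{n+k}$, and let $\varphi_i=S_{\omega_i}$ and $\psi_j$ be the neighbours of $\Delta$ and $\Delta'$. The \textbf{transition matrix} of $\sigma$ is given by
\begin{equation}\label{Tdef}
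T(\sigma)_{ij}=\sum\{p_\upsilon:\ \omega_i\upsilon\in\Lambda_{n+k},\ \varphi_iS_\upsilon=\psi_j\}.
\end{equation}
It depends only on $\sigma$, and $T(\sigma\beta)=T(\sigma)T(\beta)$. We write $r_i(\sigma)$ for the sum of row $i$, $\lr(\sigma)$ for the least \emph{non-zero} row sum, and $\|T(\sigma)\|$ for the sum of all entries.

Fix $b\ge1$ such that $p_\upsilon\ge\rho^b$ whenever $\omega\in\Lambda_n$ and $\omega\upsilon\in\Lambda_{n+1}$. Then $T(\sigma)$ has row sums at most $1$, has no zero column, and its non-zero entries are at least $\rho^{b|\sigma|}$. Hence
\begin{equation}\label{norms}
\rho^{b|\eta|}\|T(\sigma)\|\le\|T(\eta\sigma)\|\le C\|T(\sigma)\|,\qquad \|T(\sigma\beta)\|\le\|T(\sigma)\|.
\end{equation}
Self-similarity gives $\mu(\varphi_i^{-1}\Delta')=\sum_jT(\sigma)_{ij}\,\mu(\psi_j^{-1}\Delta')$. The numbers $\mu(\psi_j^{-1}\Delta')$ are positive and take finitely many values, so
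\begin{equation}\label{rows}
c\,r_i(\sigma)\le\mu(\varphi_i^{-1}\Delta')\le r_i(\sigma).
\end{equation}
For a rooted path this says that $\|T(\sigma)\|$ is comparable to $\mu(\Delta')$. Since $\varphi_i^{-1}\Delta'$ is a subinterval of $[0,1]$, it also shows that no transition matrix has a zero row when $K=[0,1]$.

\subsection{Loop classes and their spectra}

A \textbf{loop class} in a directed graph is a non-empty set of vertices any two of which, distinct or not, are joined by a path of positive length within the set. For a loop class $L\subseteq\Omega$ put
\[
Z_n=\sum_{\sigma\text{ rooted},\,|\sigma|=n}\|T(\sigma)\|^q,\qquad
Z_n^L=\sum_{\sigma\text{ in }L,\,|\sigma|=n}\|T(\sigma)\|^q .
\]
Then
\begin{equation}\label{taus}
\tau(q)=\liminf_{n\to\infty}\frac{\log Z_n}{n\log\rho},\qquad
\tau_L(q)=\liminf_{n\to\infty}\frac{\log Z^L_n}{n\log\rho}.
\end{equation}
The first formula is \cite[Proposition 4.3]{HHS} and the second is the definition of $\tau_L$. One always has $\tau\le\tau_L$ \cite[Theorem 4.5]{HHS}.

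\section{Marked loop class spectrum}\label{S:marked}

For a finite path $\beta$, possibly of length zero, let $A(\beta)$ be the set of indices of the non-zero rows of $T(\beta)$. These are the neighbours that survive along $\beta$. The next definition is the subset construction of automata theory, run backwards in time.

\begin{definition}
A \textbf{marked vector} is a pair $(\gamma,A(\beta))$, where $\beta$ is a finite path starting at $\gamma\in\Omega$. The \textbf{marked graph} $\widehat\Omega$ has the marked vectors as its vertices. There is an edge from $(\gamma,A)$ to $(\gamma',A')$ if $\gamma'$ is a child of $\gamma$ and
\[
A=\{i:T(\gamma,\gamma')_{ij}>0\text{ for some }j\in A'\}.
\]
This edge carries the $A\times A'$ submatrix of $T(\gamma,\gamma')$. For a loop class $\LL$ of $\widehat\Omega$, we define $Z_n^\LL$ and $\tau_\LL$ as above, using products of these submatrices.
\end{definition}

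The marked graph is finite, and its vertices and edges do not depend on the probabilities. If $K=[0,1]$, it is the original graph with the original matrices.

If $\sigma$ ends at $\gamma$ and $(\gamma,A)$ is a marked vector, then $\sigma$ has a unique lift $\sigma^A$ to $\widehat\Omega$ ending at $(\gamma,A)$. Every path in $\widehat\Omega$ has this form. The matrix $T(\sigma^A)$ is obtained from $T(\sigma)$ by keeping the columns in $A$ and then discarding the zero rows. Therefore
\begin{equation}\label{lift}
\lr(\beta)\,\|T(\sigma^A)\|\le\|T(\sigma\beta)\|\le\|T(\sigma^A)\|\qquad\text{when }A=A(\beta).
\end{equation}

For each marked vector $(\gamma,A)$ fix a path $\beta_{\gamma,A}$ from $\gamma$ with $A(\beta_{\gamma,A})=A$, and for each $\gamma$ fix a rooted path $\eta_\gamma$ ending at $\gamma$. Choose $N$ so that $\rho^N<c_0$ and all these paths have length at most $N$.

\begin{lemma}\label{L:upper}
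For every loop class $\LL$ of $\widehat\Omega$ and every real $q$, we have $\tau(q)\le\tau_\LL(q)$.
\end{lemma}

\begin{proof}
If $\sigma$ runs from $\gamma$ to $\gamma'$, then $\|T(\sigma^A)\|$ is comparable to $\|T(\eta_\gamma\sigma\beta_{\gamma',A})\|$ by \eqref{norms} and \eqref{lift}. Summing over $\sigma$, and then over $\gamma,\gamma',A$, gives $Z_n^\LL\le C\sum_{j=0}^{2N}Z_{n+j}$.
\end{proof}

The following estimate replaces the positivity hypothesis of \cite{HHS}. It uses the fact that a single row of a transition matrix already describes a part of $\mu$.

\begin{lemma}\label{L:row}
Let $q<0$. Then $\sum_{|\beta|=k}\lr(\beta)^q\le CZ_{k+N}$, where the sum is over all paths of length $k$ in $\Omega$.
\end{lemma}

\begin{proof}
Fix $\gamma\in\Omega$, a net interval $\Delta\in\F_n$ with this characteristic vector, and a neighbour $\varphi_i$ of $\Delta$. Let $\beta$ lead from $\Delta$ to $\Delta'\in\F_{n+k}$, and suppose $r_i(\beta)>0$. Then $\Delta'$ has a neighbour of the form $\varphi_iS_\upsilon$. By \eqref{ball}, $\varphi_i^{-1}\Delta'$ contains a ball of radius $c_0\rho^k$ centred in $K$, and hence a net interval $\Delta_\beta\in\F_{k+N}$. By \eqref{rows}, $r_i(\beta)\ge\mu(\Delta_\beta)$.

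The intervals $\varphi_i^{-1}\Delta'$ have disjoint interiors, so the $\Delta_\beta$ are distinct. Thus the sum of $r_i(\beta)^q$ over these $\beta$ is at most $\sum_{\Delta''\in\F_{k+N}}\mu(\Delta'')^q\le CZ_{k+N}$. Now sum over $i$ and $\gamma$.
\end{proof}

As in the work of Peres and Solomyak \cite{PS} on positive $q$, the existence of the limit comes from a submultiplicative inequality.

\begin{proposition}\label{P:limit}
For every $q<0$, the limit $\lim_{r\to0}\log\Theta_\mu(r)/\log r$ exists.
\end{proposition}

\begin{proof}
Every path can be extended, so $Z_n$ is non-decreasing by \eqref{norms}. If $\sigma$ ends at $\gamma$ and $A=A(\beta)$, then \eqref{lift} gives
\[
\|T(\sigma\beta)\|\ge\lr(\beta)\|T(\sigma^A)\|\ge\lr(\beta)\|T(\sigma\beta_{\gamma,A})\|.
\]
Raise this to the power $q$ and sum over rooted $\sigma$ of length $n$ and over $\beta$ of length $k$, grouping the terms by $(\gamma,A)$. Lemma \ref{L:row} yields $Z_{n+k}\le CZ_{n+N}Z_{k+N}$. With this constant, the sequence $CZ_{n+2N}$ is submultiplicative, so $n^{-1}\log Z_n$ converges.

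Each ball of radius $2\rho^n$ centred in $K$ contains a member of $\F_n$. Together with \eqref{ball}, this shows that
\[
\Theta_\mu(2\rho^n)\le\sum_{\Delta\in\F_n}\mu(\Delta)^q\le\Theta_\mu(c_0\rho^n).
\]
As $\Theta_\mu$ is non-increasing for $q<0$, the result follows.
\end{proof}

\section{The $L^q$-spectrum of measures of finite type}\label{S:main}

\subsection{Main Theorem}

\begin{theorem}\label{main}
For every self-similar measure of finite type and every real $q$,
\[
\tau(q)=\min_\LL\tau_\LL(q),
\]
where $\LL$ ranges over the maximal loop classes of the marked graph.
\end{theorem}

\begin{proof}
Let $s=|\widehat\Omega|$ and $P=\max_\LL\limsup_kk^{-1}\log Z_k^\LL$. Fix $a'>a>P$, so that $\sum_\LL Z_k^\LL\le Ce^{ak}$ for all $k$. By Lemma \ref{L:upper} and \eqref{taus}, it suffices to prove that $Z_n=O(e^{a'n})$.

Lift each rooted path $\sigma$ of length $n$ to $\widehat\Omega$ by giving its vertex at time $t$ the mark $A(\sigma[t,n])$. The lift has the same matrix as $\sigma$.

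Suppose first that $q\ge0$. The lift consists of at most $s$ pieces lying in maximal loop classes and fewer than $s$ other edges. Submultiplicativity of the norm gives $Z_n\le C(n+1)^se^{an}$, as required.

Now let $q<0$. The norms are bounded, so $P\ge0$. Let $B>N$ be an integer, to be chosen below, and put $t_i=B^i$ for $0\le i\le s$. Assume $n\ge t_s$. The lift visits the same vertex at two of the times $t_0,\dots,t_s$. Hence, for some $i<s$, its part between $t_i$ and $t_{i+1}$ lies in one maximal loop class. Cutting at these two times, write $\sigma=\eta\lambda\beta$. The part in question is $\lambda^{A(\beta)}$, and by \eqref{norms} and \eqref{lift},
\[
\|T(\sigma)\|\ge\rho^{bt_i}\,\|T(\lambda^{A(\beta)})\|\,\lr(\beta).
\]
There are at most $|\Omega|^{t_i}$ choices of $\eta$. We sum the $q$-th powers over $\eta$, over the marked path and over $\beta$ independently. With $\kappa=|\Omega|\rho^{bq}$, Lemma \ref{L:row} gives
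\begin{equation}\label{renewal}
Z_n\le C_1\sum_{i=0}^{s-1}\kappa^{t_i}e^{at_{i+1}}Z_{n-t_{i+1}+N}\qquad(n\ge t_s),
\end{equation}
where $C_1$ is independent of $n$ and $B$. Choose $B$ so large that
\[
C_1\sum_{i=0}^{s-1}\kappa^{t_i}e^{at_{i+1}}e^{a'(N-t_{i+1})}
=C_1e^{a'N}\sum_{i=0}^{s-1}\bigl(\kappa e^{-(a'-a)B}\bigr)^{B^i}\le1 .
\]
Then choose $C_2$ with $Z_n\le C_2e^{a'n}$ for $n<t_s$. All the indices on the right of \eqref{renewal} are smaller than $n$, so this bound extends to every $n$ by induction.
\end{proof}

\subsection{Consequences of the Theorem}

An \textbf{exit path} from a maximal loop class $L\subseteq\Omega$ is a finite path that starts in $L$ and leaves $L$ at its first step.

\begin{corollary}\label{C:conj}
The conjecture \eqref{conj} holds whenever $K=[0,1]$. More generally, it holds if for every exit path $\beta$ from a maximal loop class $L$ there is $c_\beta>0$ such that
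\begin{equation}\label{exit}
\|T(\lambda\beta)\|\ge c_\beta\|T(\lambda)\|
\end{equation}
for all paths $\lambda$ in $L$ that end where $\beta$ starts.
\end{corollary}

\begin{proof}
If $T(\beta)$ has no zero row, then \eqref{exit} holds with $c_\beta=\lr(\beta)$. So the first statement follows from the second. The case $q\ge0$ is in \cite[Theorem 5.1]{HHS}, so let $q<0$.

Each maximal loop class $\LL$ of $\widehat\Omega$ projects into a maximal loop class $L$ of $\Omega$. Let $\lambda^A$ be a path in $\LL$ ending at $(\gamma,A)$. Write $\beta_{\gamma,A}=\beta'\beta''$, where $\beta'$ lies in $L$ and $\beta''$ is either trivial or an exit path. Only finitely many $\beta''$ arise, so
\[
\|T(\lambda^A)\|\ge\|T(\lambda\beta'\beta'')\|\ge c\|T(\lambda\beta')\|.
\]
Thus $Z_n^\LL\le C\sum_{j=0}^NZ^L_{n+j}$, and $\tau_\LL(q)\ge\tau_L(q)\ge\tau(q)$. Now apply Theorem \ref{main}.
\end{proof}

This contains the case $q<0$ of \cite[Theorem 5.1]{HHS}. Indeed, under the positivity hypothesis made there, every exit path has an extension whose matrix is positive, and so has no zero row.

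\subsection{Failure of the conjecture}

Fix an integer $\ell\ge6$, put $u=(\ell-1)^2$ and $v=\ell(\ell-1)$, and consider the nine maps
\begin{equation}\label{IFS}
S_a(x)=\frac{x+a}{\ell},\qquad a\in\{0,\ \pm\ell,\ \pm(\ell+1),\ \pm u,\ \pm v\}.
\end{equation}
Give $S_0$ probability $p_0$ and each other map probability $p$, where $p_0<p$ and $p_0+8p=1$. The convex hull of $K$ is $[-\ell,\ell]$. We keep these coordinates, since rescaling to $[0,1]$ changes none of the spectra. For words $\omega,\upsilon$ of equal length, $S_\omega^{-1}S_\upsilon$ is an integer translation, so the IFS is of finite type.

\begin{theorem}\label{T:counter}
For this measure, every upper local dimension is at most $\log(1/p)/\log\ell$. If $q<0$ and $(p/p_0)^{|q|}>\ell$, then
\[
\tau(q)=q\,\frac{\log(1/p_0)}{\log\ell}<q\,\frac{\log(1/p)}{\log\ell}-1\le\min_L\tau_L(q).
\]
\end{theorem}

For instance, with $\ell=6$, $p_0=1/57$ and $p=7/57$, the conjecture fails for all $q\le-1$. Any given $q<0$ is covered by taking $p_0$ small enough.

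\begin{proof}
\emph{Step 1: rewriting words.} Direct calculation gives
\[
S_\ell S_0=S_{\ell+1}S_{-\ell},\quad S_{\ell+1}S_0=S_\ell S_\ell,\quad
S_uS_0=S_vS_{-v},\quad S_vS_0=S_uS_v,
\]
and the same identities hold with all signs reversed. So a zero that follows a non-zero digit can be eliminated. Every composition of $n$ maps therefore equals $S_0^mS_\upsilon$, where $0\le m\le n$ and $\upsilon$ consists of $n-m$ non-zero digits. If this map is a neighbour of $\Delta\in\F_n$, and $\sigma$ is the rooted path to $\Delta$, then
\begin{equation}\label{weight}
\Delta\subseteq[-\ell^{1-m},\ell^{1-m}]\quad\text{and}\quad\|T(\sigma)\|\ge p_0^mp^{n-m}.
\end{equation}
The endpoints of $\Delta$ lie in $\ell^{-n}\mathbb Z$, and $\ell p^q<p_0^q$ by hypothesis. Hence
\[
Z_n\le\sum_{m=0}^n2\ell^{n-m+1}(p_0^mp^{n-m})^q\le2\ell(n+1)p_0^{nq},
\]
and $\tau(q)\ge q\log(1/p_0)/\log\ell$.

\emph{Step 2: the loop classes.} Let $\sigma$ be an infinite rooted path, whose net intervals $\Delta_n$ shrink to $x$. We claim that there is $c_\sigma>0$ with
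\begin{equation}\label{heavy}
\|T(\sigma|n)\|\ge c_\sigma p^n\quad\text{for all }n.
\end{equation}
If $x\ne0$, the inclusion in \eqref{weight} bounds $m$ in terms of $x$, and the claim follows. If $x=0$ and $n\ge1$, then $0$ is the least point of $S_\ell S_{-v}^{n-1}(K)$ and the greatest point of $S_{-\ell}S_v^{n-1}(K)$. So $0$ is an endpoint of $\Delta_n$. As $K$ has no isolated points, one of these two maps is a neighbour of $\Delta_n$, and the claim follows again. The bound on upper local dimensions is immediate from \eqref{heavy}.

Let $\theta$ be a cycle. Applying \eqref{heavy} to a rooted path $\eta\theta\theta\cdots$ and using submultiplicativity, we obtain $\|T(\theta)\|\ge p^{|\theta|}$. A path $\lambda$ in a loop class can be extended to a cycle by at most $|\Omega|$ edges, so $\|T(\lambda)\|\ge p^{|\lambda|+|\Omega|}$ by \eqref{norms}. There are $O(\ell^n)$ paths of length $n$. Thus $Z_n^L\le C\ell^np^{nq}$, which is the stated bound on $\tau_L$.

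\emph{Step 3: balls of small measure.} The images of $[-\ell,\ell]$ under the maps with digits $0,\ell,\ell+1,u,v$ are, respectively,
\[
[-1,1],\quad[0,2],\quad[\tfrac1\ell,2+\tfrac1\ell],\quad[\ell-3+\tfrac1\ell,\ell-1+\tfrac1\ell],\quad[\ell-2,\ell].
\]
The other four images are the reflections of the last four. Let $I=(3-\frac1\ell,\ell-2-\frac1\ell)$. The interval $-\ell+I$ meets none of the nine images. For $m\ge1$, the interval $-\ell+\ell^{-m}I$ lies in $(-\ell,-\ell+1-\frac1\ell)$, so it meets only the image under $S_{-v}$. Its preimage under this map is $-\ell+\ell^{1-m}I$. By induction,
\[
K\cap(-\ell+\ell^{-m}I)=\emptyset\quad\text{for all }m\ge0.
\]
For $m\ge2$, the interval $\ell^{-m}I\subseteq(0,\frac1\ell)$ meets only the images under $S_0$ and $S_\ell$. Hence
\[
\mu(\ell^{-m}I)=p_0\,\mu(\ell^{1-m}I)+p\,\mu(-\ell+\ell^{1-m}I)=p_0\,\mu(\ell^{1-m}I),
\]
and $\mu(\ell^{-m}I)\le p_0^{m-1}$. Finally, $z=S_u(-\ell)=\ell-3+\frac1\ell$ belongs to $K\cap I$. So $\ell^{-m}I$ contains a ball of radius $c\ell^{-m}$ centred at $S_0^m(z)\in K$. This gives $\Theta_\mu(c\ell^{-m})\ge p_0^{(m-1)q}$, and therefore $\tau(q)\le q\log(1/p_0)/\log\ell$.

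The strict inequality in the statement is equivalent to $(p/p_0)^{|q|}>\ell$.
\end{proof}

In \cite[Example 5.11]{HHS}, $\tau$ has a linear part whose slope is not a local dimension. A convolution turns our example into one where a strictly concave part of $\tau$ is unrelated to the local dimensions.

\begin{example}\label{E:conv}
Let $\mu$ be as above with $\ell=20$, $p_0=1/169$ and $p=21/169$. Let $\nu$ be the self-similar measure for the maps $x/20$, $(x+9)/20$ and probabilities $1/3$, $2/3$. Then $\mu*\nu$ is self-similar with ratio $1/20$ and integer digits, so it is of finite type.

We first check that addition is bi-Lipschitz on $K\times\operatorname{supp}\nu$. Each digit in \eqref{IFS} has the form $a_2\ell^2+a_1\ell+a_0$ with integers $|a_2|,|a_0|\le1$ and $|a_1|\le2$. So each $x\in K$ can be written as $\sum_{j\ge-1}x_j20^{-j}$ with integers $|x_j|\le4$. Each $y\in\operatorname{supp}\nu$ has such an expansion with $y_j\in\{0,9\}$. Suppose the expansions of $(x,y)$ and $(x',y')$ first differ at place $j$. Then $x_j+y_j\ne x_j'+y_j'$, and the later digit sums differ by at most $17$. Hence $|x+y-x'-y'|\ge\frac2{19}20^{-j}$, while $|x-x'|+|y-y'|\le C20^{-j}$.

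It follows that $\mu*\nu$ and $\mu\times\nu$ have the same upper local dimensions, and the same $L^q$-spectrum for $q<0$. In the maximum metric, and for $q<0$,
\[
\Theta_{\mu\times\nu}(3r)\le\Theta_\mu(r)\Theta_\nu(r)\le\Theta_{\mu\times\nu}(r).
\]
(For the first inequality, note that each ball of radius $3r$ contains a product of balls from fixed maximal $r$-packings.) Theorem \ref{T:counter} now gives
\[
\tau(\mu*\nu,q)=\frac{q\log169-\log\bigl((1/3)^q+(2/3)^q\bigr)}{\log20}\qquad(q\le-1).
\]
This function is analytic and strictly concave. Each of its slopes $\alpha$ satisfies $\tau^*(\alpha)>0$ and $\alpha>\log169/\log20$. But all upper local dimensions of $\mu*\nu$ are at most $\log(3/p)/\log20=\log(169/7)/\log20$. So $E_{\tau'(q)}$ is empty for every $q<-1$.
\end{example}

\section{The multifractal spectrum}\label{S:mf}

\subsection{Extended vectors}

To handle balls, we enlarge the net intervals. For $\Delta\in\F_n$, let $\Delta^*$ be the union of $\Delta$ and the at most two members of $\F_n$ that touch it.

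\begin{lemma}\label{L:star}
If $x\in\Delta\in\F_n$, then $K\cap B(x,c\rho^n)\subseteq\Delta^*\subseteq B(x,3\rho^n)$.
\end{lemma}

\begin{proof}
It suffices to show that consecutive points $h<h'$ of $H_n$ satisfy $h'-h\ge c\rho^n$. Let $k\le n$ be least with $h,h'\in H_k$; we may assume $k\ge1$. Then $[h,h']$ lies in an interval between consecutive points of $H_{k-1}$ whose interior contains $h$ or $h'$. This is a net interval, and its characteristic vector determines the normalized positions of the points of $H_k$ in it. So $\rho^{-k}(h'-h)$ takes finitely many values.
\end{proof}

The \textbf{extended vector} of $\Delta$ is the triple of characteristic vectors of the net interval touching it on the left, of $\Delta$, and of the one touching it on the right, with blanks for missing intervals. If $\Delta'$ is a child of $\Delta$, then $\Delta'^*\subseteq\Delta^*$. Hence the extended vector of $\Delta$ determines those of its children, and we obtain a finite graph $\Omega^*$ whose paths again correspond to nested net intervals.

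The neighbours of $\Delta^*$ are the maps that are neighbours of at least one of its constituent intervals. Let $J$ bound their number. Formula \eqref{Tdef} defines matrices $T^*(\sigma)$ for paths in $\Omega^*$, with row sums $r_i^*(\sigma)$. For the same reasons as before, they are multiplicative, have row sums at most $1$ and no zero column, have non-zero entries at least $\rho^{b|\sigma|}$, and satisfy \eqref{rows} with $\Delta'^*$ in place of $\Delta'$.

Let $\sigma$ be an infinite path in $\Omega^*$ whose net intervals shrink from $\Delta$ to a point $x$, and let $\varphi_i$ be a neighbour of $\Delta^*$. Since $\varphi_i(K)\subseteq K$, Lemma \ref{L:star} gives
\[
\mu(B(\varphi_i^{-1}x,c\rho^k))\le r_i^*(\sigma|k)\le C\mu(B(\varphi_i^{-1}x,3\rho^{k-1})).
\]
Therefore
\begin{equation}\label{locdim}
\varphi_i^{-1}x\in E_\alpha\quad\text{if and only if}\quad r_i^*(\sigma|k)=\rho^{\alpha k+o(k)}.
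\end{equation}

\subsection{Regular cycles}

Without irreducibility, the norm of a product need not be close to the product of the norms. We single out cycles that can nevertheless be concatenated freely.

\begin{definition}
A \textbf{profile} is a triple $\pi=(\gamma,D,i)$, where $\gamma\in\Omega^*$, $D$ is the support of a row of $T^*(\eta)$ for some path $\eta$ ending at $\gamma$, and $i\in D$. A cycle $\theta$ at $\gamma$ of length $k\ge1$ is \textbf{$(\alpha,\eps)$-regular} with profile $\pi$ if
\begin{enumerate}[(a)]
\item $T^*(\theta)_{jl}=0$ whenever $j\in D$ and $l\notin D$;
\item $r_j^*(\theta)\le\rho^{(\alpha-\eps)k}$ for all $j\in D$;
\item $T^*(\theta)_{ii}\ge\rho^{(\alpha+\eps)k}$.
\end{enumerate}
Let $\RR_\pi(k,\alpha,\eps)$ be the set of these cycles. With $\log0=-\infty$, put
\[
f_\pi(\alpha,\eps)=\sup_{k\ge1}\frac{\log\#\RR_\pi(k,\alpha,\eps)}{k|\log\rho|},\qquad
f_\pi(\alpha)=\lim_{\eps\downarrow0}f_\pi(\alpha,\eps).
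\]
\end{definition}

There are finitely many profiles. The functions above are bounded above, and each of their values is either non-negative or $-\infty$. An $(\alpha,\eps)$-regular cycle can exist only if $-\eps\le\alpha\le b+\eps$, and it is also $(\alpha',\eps+|\alpha-\alpha'|)$-regular. Hence
\begin{equation}\label{usc}
\limsup_{j\to\infty}f_\pi(\alpha_j,\eps_j)\le f_\pi(\alpha)\quad\text{whenever }\alpha_j\to\alpha,\ \eps_j\to0 .
\end{equation}

\begin{lemma}\label{L:concave}
Each $f_\pi$ is concave and upper semicontinuous. The set where it is finite is empty or a compact interval, possibly a point.
\end{lemma}

\begin{proof}
Semicontinuity follows from \eqref{usc}. Concatenating $k'$ members of $\RR_\pi(k,\alpha,\eps)$ and then $k$ members of $\RR_\pi(k',\alpha',\eps)$ gives a member of $\RR_\pi(2kk',(\alpha+\alpha')/2,\eps)$, and different choices give different cycles. So $f_\pi$ is midpoint concave, and hence concave. The set $\{f_\pi\ge0\}$ is thus closed, convex and contained in $[0,b]$.
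\end{proof}

To find regular cycles we use Simon's factorization forest theorem \cite{S}. It states that, for a finite semigroup $\mathcal G$, every non-empty word over $\mathcal G$ is the root of a tree of height at most $9|\mathcal G|$ with the following properties. The leaves are letters; every other node is the concatenation of its two or more children; and if a node has more than two children, then they all have the same product in $\mathcal G$, which is idempotent.

We need the following consequence. If $R\ge2$, a word of length greater than $R^{9|\mathcal G|}$ has a factor $W=W_1\cdots W_r$ in which all $W_j$ have the same idempotent product and $|W_j|<|W|/R$. Indeed, descend from the root, always to a longest child. At some node the length must drop by a factor greater than $R$, and this node has more than two children.

Below, intervals of times have integer endpoints, and $|I|$ is the length of $I$. For a rooted path $\sigma$ in $\Omega^*$ we write
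\[
F(t)=\frac{\log\|T^*(\sigma|t)\|}{\log\rho}.
\]

\begin{lemma}\label{L:cycle}
For each $\eps\in(0,1)$ there is $\delta\in(0,1)$ with the following property. Let $\sigma$ be a rooted path in $\Omega^*$, and let $I$ be an interval of times with $|I|\ge1/\delta$ and
\begin{equation}\label{lip}
F(t')-F(t)\le b(t'-t)+\delta|I|\quad\text{for all }t<t'\text{ in }I.
\end{equation}
Then there is $[u,u']\subseteq I$ with $u'-u\ge\delta|I|$ such that $\sigma[u,u']$ is an $(\alpha,\eps)$-regular cycle, for some profile and for $\alpha=(F(u')-F(u))/(u'-u)$.
\end{lemma}

\begin{proof}
Consider tuples $(\gamma,\gamma',P,\phi,m)$. Here $\gamma,\gamma'\in\Omega^*$, $P$ is a Boolean matrix with rows and columns indexed by the neighbours of $\gamma$ and $\gamma'$, $\phi$ maps column indices to row indices, and $m$ is a column index. With a zero adjoined, these form a finite semigroup $\mathcal G$ under
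\[
(\gamma,\gamma',P,\phi,m)(\gamma',\gamma'',P',\phi',m')=(\gamma,\gamma'',PP',\phi\circ\phi',m'),
\]
all other products being zero. Fix an integer $R\ge2+(b+2)/\eps$ and put $M=R^{9|\mathcal G|}+1$. Choose $\delta$ so small that, whenever $|I|\ge1/\delta$, the integer $h=\lfloor|I|/M\rfloor$ satisfies $h\ge\delta|I|$ and $\rho^h\le J^{-2M-1}$.

Let $w_t=T^*(\sigma|t)$, a row vector with positive entries. Take $M$ consecutive blocks of length $h$ in $I$, and label each block $[t,t']$ by an element of $\mathcal G$ as follows. The vertices are those of $\sigma$ at times $t$ and $t'$. The matrix $P$ indicates the non-zero entries of $T^*(\sigma[t,t'])$. The index $\phi(j)$ maximizes $w_t(l)T^*(\sigma[t,t'])_{lj}$ over $l$, and $m$ indexes a largest entry of $w_{t'}$.

Label a union $[t,t']$ of consecutive blocks by the product of their labels. Then $P$ and $m$ keep their meanings. Each choice of $\phi(j)$ loses a factor of at most $J$, so for all $j$,
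\begin{equation}\label{ancestor}
w_t(\phi(j))\,T^*(\sigma[t,t'])_{\phi(j)j}\ge J^{-M}w_{t'}(j).
\end{equation}

By Simon's theorem there are block endpoints $u_0<\dots<u_r$ such that all the intervals $[u_{j-1},u_j]$ have the same idempotent label $(\gamma,\gamma,P,\phi,m)$ and have length less than $g=(u_r-u_0)/R$. In particular, $g>h$. Put
\[
u=u_1,\quad u'=u_{r-1},\quad\theta=\sigma[u,u'],\quad i=\phi(m),\quad D=\{j:P_{ij}=1\}.
\]
The interval $[u,u']$ has the same label, and its length $k$ satisfies $k\ge(R-2)g\ge\delta|I|$. Since $\phi\circ\phi=\phi$, we have $\phi(i)=i$, and so $i\in D$ by \eqref{ancestor}. Thus $(\gamma,D,i)$ is a profile. Condition (a) holds because $P^2=P$.

Apply \eqref{ancestor} with $j=m$ to $[u_0,u]$ and to $[u',u_r]$. As matrix entries are at most $1$,
\[
w_{u_0}(i)\ge J^{-M-1}\|w_u\|,\qquad w_{u'}(i)\ge J^{-M-1}\|w_{u_r}\|.
\]
For $j\in D$ we have $w_u(j)\ge\rho^{bg}w_{u_0}(i)$. Since $\|w_{u'}\|=\rho^{\alpha k}\|w_u\|$, it follows that
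\[
r_j^*(\theta)\le\frac{\|w_{u'}\|}{w_u(j)}\le J^{M+1}\rho^{\alpha k-bg}\le\rho^{\alpha k-(b+1)g}.
\]
Next, apply \eqref{ancestor} with $j=i$ to $[u,u']$, and \eqref{lip} to $[u',u_r]$. This gives
\[
T^*(\theta)_{ii}\ge J^{-2M-1}\frac{\|w_{u_r}\|}{\|w_u\|}
\ge J^{-2M-1}\rho^{\alpha k+bg+\delta|I|}\ge\rho^{\alpha k+(b+2)g}.
\]
As $(b+2)g\le\eps k$, conditions (b) and (c) hold.
\end{proof}

We will apply Lemma \ref{L:cycle} repeatedly by means of an elementary covering argument.

\begin{lemma}\label{L:cover}
Given $\eps,\delta\in(0,1)$, there are $Q\in\mathbb N$ and $\zeta>0$ with the following property. Suppose certain subintervals of $[0,n]$ are called good, and every $I\subseteq[0,n]$ with $|I|\ge\zeta n$ contains a good interval of length at least $\delta|I|$. Then there is a family of at most $Q$ non-overlapping good intervals with total length at least $(1-\eps)n$.
\end{lemma}

\begin{proof}
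Choose $k$ with $(1-\delta)^k\le\eps/2$, and put $Q=2^k$ and $\zeta=\eps/(2Q)$. Start with $[0,n]$. In each of $k$ rounds, remove a good interval of relative length at least $\delta$ from every remaining interval of length at least $\zeta n$. Fewer than $Q$ intervals are removed and at most $Q$ remain. The remaining intervals shorter than $\zeta n$ have total length at most $\eps n/2$, and the others have total length at most $(1-\delta)^kn$.
\end{proof}

\subsection{Dimensions of the level sets}

\begin{theorem}\label{T:mf}
For every self-similar measure of finite type and every real $\alpha$,
\[
\dim_HE_\alpha=\dim_PE_\alpha=\max_\pi f_\pi(\alpha).
\]
In particular, $f_\mu$ is the maximum of finitely many upper semicontinuous concave functions, and the set of local dimensions is a finite union of compact, possibly degenerate, intervals.
\end{theorem}

\begin{proof}
\emph{Lower bound.} We use a Moran construction, as is standard in the irreducible case (see \cite{F09,HR}). Let $\pi=(\gamma,D,i)$ and suppose $s=f_\pi(\alpha)\ge0$. Choose $\eps_j\to0$ and non-empty sets $\RR_j=\RR_\pi(k_j,\alpha,\eps_j)$ with $\#\RR_j\ge\rho^{-k_j(s-\eps_j)}$. By repeating each term often enough, we may assume that $k_{j+1}=o(n_j)$, where $n_j=k_1+\dots+k_j$.

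Let $\eta$ be a path ending at $\gamma$ such that row $l$ of $T^*(\eta)$ has support $D$. Fix a net interval $\Delta$ whose extended vector is the first vertex of $\eta$. Each path $\sigma=\eta\theta_1\theta_2\cdots$ with $\theta_j\in\RR_j$ determines a point $x_\sigma\in\Delta$. By (a)--(c),
\[
T^*(\eta)_{li}\prod_{m\le j}\rho^{(\alpha+\eps_m)k_m}\le r_l^*(\eta\theta_1\cdots\theta_j)\le\prod_{m\le j}\rho^{(\alpha-\eps_m)k_m}.
\]
Row sums do not increase along a path and $n_{j+1}/n_j\to1$, so $r_l^*(\sigma|k)=\rho^{\alpha k+o(k)}$. By \eqref{locdim}, $\varphi_l^{-1}x_\sigma\in E_\alpha$.

Now choose the $\theta_j$ independently and uniformly. By \eqref{ball}, a ball of radius $\rho^{n_j}$ meets boundedly many of the net intervals given by the paths $\eta\theta_1\cdots\theta_j$. So it contains $x_\sigma$ with probability at most $C\prod_{m\le j}(\#\RR_m)^{-1}\le\rho^{sn_j-o(n_j)}$. Since $n_{j+1}/n_j\to1$, the mass distribution principle gives $\dim_HE_\alpha\ge s$.

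\emph{Upper bound.} Suppose $E_\alpha\ne\emptyset$. By \eqref{locdim}, a rooted path to a point of $E_\alpha$ satisfies $F(t)=\alpha t+o(t)$. In particular, $\alpha\le b$. Fix $\eps\in(0,1)$, take $\delta$ from Lemma \ref{L:cycle}, and then take $Q,\zeta$ from Lemma \ref{L:cover}. Call a rooted path of length $n\ge1/(\delta\zeta)$ \emph{typical} if
\[
|F(t)-\alpha t|\le\eps\delta\zeta n/2\quad\text{for all }t\le n .
\]
All sufficiently long initial segments of a rooted path to a point of $E_\alpha$ are typical.

On a typical path, every $I$ with $|I|\ge\zeta n$ satisfies the hypotheses of Lemma \ref{L:cycle}. The resulting cycle has length at least $\delta\zeta n$, so the slope of $F$ across it is within $\eps$ of $\alpha$. It is therefore $(\alpha,2\eps)$-regular. In particular, $s_\eps=\max_\pi f_\pi(\alpha,2\eps)\ge0$.

By Lemma \ref{L:cover}, a typical path consists of at most $Q$ such cycles and at most $\eps n$ other edges. Specifying the positions and profiles of the cycles, the cycles themselves, and the other edges, we find that the number of typical paths of length $n$ is at most
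\[
Cn^{2Q}|\Omega^*|^{\eps n}\rho^{-s_\eps n}.
\]
Now $E_\alpha$ is a countable union of sets, each of which is covered for all large $n$ by the net intervals of these paths. Hence $\dim_PE_\alpha\le s_\eps+\eps\log|\Omega^*|/|\log\rho|$. Letting $\eps\to0$ proves the formula. The remaining statements follow from Lemma \ref{L:concave}.
\end{proof}

\subsection{Measures supported on an interval}

Let $d_{\max}$ be the supremum of
\[
\limsup_{n\to\infty}\frac{\log\mu(\Delta_n)}{n\log\rho}
\]
over all nested sequences $\Delta_n\in\F_n$. This is the number $d^\Omega_{\max}$ of \cite{HHS}. By \cite[Lemma 3.3 and Corollary 4.9]{HHS}, $\min_L\tau_L(q)$ lies between $qd_{\max}-1$ and $qd_{\max}$ for $q<0$. So if $K=[0,1]$, Corollary \ref{C:conj} gives
\begin{equation}\label{dmax}
qd_{\max}-1\le\tau(q)\le qd_{\max}\qquad(q<0).
\end{equation}

\begin{theorem}\label{T:legendre}
If $\mu$ is of finite type and $K=[0,1]$, then for every $q<0$,
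\[
\tau(q)=\min\Bigl\{qd_{\max},\ \inf_\alpha\bigl(q\alpha-f_\mu(\alpha)\bigr)\Bigr\}.
\]
\end{theorem}

\begin{proof}
A set on which $\mu(B(x,r))\le r^{\alpha-\eps}$ for all $r<r_0$ has upper box dimension at most $q(\alpha-\eps)-\tau(q)$. This gives the usual bound $f_\mu(\alpha)\le q\alpha-\tau(q)$. With \eqref{dmax}, it shows that $\tau(q)$ is at most the right side.

For the converse, fix $\eps\in(0,1)$. Given a rooted path with net intervals $\Delta_t$, let $G(t)=\log\mu(\Delta_t)/\log\rho$. We first claim that
\begin{equation}\label{G}
0\le G(t+k)-G(t)\le k\min\{b,d_{\max}+\eps\}+C.
\end{equation}
The matrices $T$ have no zero rows, so $\|T(\sigma\beta)\|\ge\lr(\beta)\|T(\sigma)\|$. For $|\beta|=k$ we have $\lr(\beta)\ge\rho^{bk}$. Also, Lemma \ref{L:row} and \eqref{dmax} at the exponent $q'=-2/\eps$ give $\lr(\beta)^{q'}\le C\rho^{k(q'd_{\max}-2)}$, that is, $\lr(\beta)\ge c\rho^{k(d_{\max}+\eps)}$. This proves \eqref{G}.

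Call $[t,t']$ a \emph{boundary run} if $\Delta_{t'}$ shares an endpoint with $\Delta_t$. If it is not one, then $\Delta_{t'}\subseteq\Delta_{t'}^*\subseteq\Delta_t$, and so
\begin{equation}\label{FG}
|F(t')-G(t')|\le b(t'-t)+C.
\end{equation}

Take $\delta$ from Lemma \ref{L:cycle} and put $\delta'=\eps\delta/(12b)$. Let $I$ be a sufficiently long interval of times containing no boundary run of length $\lceil\delta'|I|\rceil$, and let $I'$ be its final part of length $\lceil|I|/2\rceil$. By \eqref{FG}, $|F-G|\le\eps\delta|I'|/3$ on $I'$. Together with \eqref{G}, this shows that $I'$ satisfies \eqref{lip}. We obtain an $(\alpha_0,\eps)$-regular cycle of length $k\ge\delta|I'|\ge\delta'|I|$, across which $G$ increases by at most $(\alpha_0+\eps)k$. Choose $\alpha\in\eps\mathbb Z\cap[\alpha_0+\eps,\alpha_0+2\eps]$. Then the cycle is $(\alpha,3\eps)$-regular, and $G$ increases across it by at most $\alpha k$. Only finitely many values of $\alpha$ can occur.

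By Lemma \ref{L:cover}, applied with $\delta'$, every rooted path of large length $n$ consists of at most $Q$ pieces, each a boundary run or such a cycle, and at most $\eps n$ other edges. There are $O(n^{2Q})$ ways to specify the positions and kinds of the pieces, and the profile and the value of $\alpha$ for each cycle. Fix these data and sum $\mu(\Delta_n)^q=\rho^{qG(n)}$ over the corresponding paths. A cycle of length $k$ contributes a factor of at most $\rho^{k(q\alpha-f_\pi(\alpha,3\eps))}$. A boundary run of length $k$ can be chosen in at most two ways once its start is known, so by \eqref{G} it contributes at most $C\rho^{kq(d_{\max}+\eps)}$. The other edges contribute at most $C(|\Omega^*|\rho^{bq})^{\eps n}$ in total. Thus
\[
Z_n\le Cn^{2Q}(|\Omega^*|\rho^{bq})^{\eps n}\rho^{n\chi_\eps},
\]
where
\[
\chi_\eps=\min\Bigl\{q(d_{\max}+\eps),\ \inf_{\pi,\alpha}\bigl(q\alpha-f_\pi(\alpha,3\eps)\bigr)\Bigr\}\le0 .
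\]
Hence $\tau(q)\ge\liminf_{\eps\to0}\chi_\eps$. The relevant $\alpha$ lie in a bounded set, so \eqref{usc} and Theorem \ref{T:mf} show that this lower limit is at least the right side in the statement.
\end{proof}

\begin{corollary}\label{C:formalism}
Let $\mu$ be of finite type with $K=[0,1]$, and let $\alpha$ be a one-sided derivative of $\tau$ at some $q<0$. Then $f_\mu(\alpha)=\tau^*(\alpha)$, unless $\alpha=d_{\max}$ and $E_{d_{\max}}$ is empty.
\end{corollary}

\begin{proof}
Let $\tilde f$ agree with $f_\mu$, except that $\tilde f(d_{\max})=0$ if $E_{d_{\max}}$ is empty. This function is upper semicontinuous and is finite exactly on a compact set. By Theorem \ref{T:legendre}, $\tau(q')=\min_{\alpha'}(q'\alpha'-\tilde f(\alpha'))$ for all $q'<0$. If $\tau$ is differentiable at $q'$, the minimizer must be $\tau'(q')$. Let $q'$ tend to $q$ from the appropriate side through such points. Semicontinuity gives $\tilde f(\alpha)\ge q\alpha-\tau(q)=\tau^*(\alpha)$. The opposite inequality follows from the formula at $q'=q$.
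\end{proof}

The exceptional case occurs in \cite[Example 5.11]{HHS}. Example \ref{E:conv} shows that the assumption on $K$ cannot be dropped from Theorem \ref{T:legendre} or from Corollary \ref{C:formalism}.

\begin{example}[Bernoulli convolutions]
Let $S_0(x)=\rho x$ and $S_1(x)=\rho x+1-\rho$, where $1/\rho\in(1,2)$ is any Pisot number, and take any probabilities $p_0,p_1$. This IFS is of finite type \cite{NW} and $K=[0,1]$, so \eqref{conj} holds. Every $\Delta\in\F_n$ has measure at least $c(\min_jp_j)^n$, and the local dimension at $j\in\{0,1\}$ is $\log p_j/\log\rho$. So $d_{\max}$ is a local dimension. Consequently $\tau(q)=\inf_\alpha(q\alpha-f_\mu(\alpha))$ for all $q<0$, and the multifractal formalism holds at both one-sided derivatives of $\tau$ at every such $q$.
\end{example}

\subsection{Open questions}

\begin{enumerate}
\item Do Proposition \ref{P:limit} and the qualitative conclusions of Theorem \ref{T:mf} hold under the weak separation condition alone? Our proofs rely on the finiteness of the graph.
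\item Is there a condition on the zero patterns of the transition matrices that is equivalent to the validity of \eqref{conj} for all choices of probabilities?
\end{enumerate}

\end{document}
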